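\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\w}{\mathfrak w}
\newcommand{\e}{\mathfrak e}
\newcommand{\En}{\mathbb{En}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spann}[1]{\operatorname{span}\{#1\}}

\begin{document}

\title[Semigeneration and Engel-type quotients]{A short proof of the
characterization of semigenerated Carnot algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

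\begin{abstract}
A Carnot algebra is semigenerated if, for every horizontal half-space, the
closed semigroup that it generates contains the commutator subgroup. Le~Donne
and Moisala proved that in step at most $3$ this property fails exactly when
the algebra has an Engel-type quotient. We give a short and self-contained
proof of their theorem. A linear functional that supports the tangent wedge of
the semigroup yields a positive definite quadratic form, and an orthonormal
basis for this form exhibits the Engel-type quotient. With two more lemmata,
the same argument proves the characterization in arbitrary step, a case that
Le~Donne and Moisala left open.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In a Carnot group, the blow-ups of a set of finite perimeter at its reduced
boundary have constant intrinsic normal. Franchi, Serapioni and Serra Cassano
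\cite{FSSC} showed that in step $2$ sets with constant normal are vertical
half-spaces, and from this they derived a rectifiability theorem. They also
found a constant-normal set in the Engel group that is not a half-space; see
\cite{BL1} for a study of that group. Marchi \cite{Marchi} extended the positive
result to the groups of type $(\star)$. Later, Bellettini and Le~Donne
\cite{BL2} reduced the question to one about semigroups: all constant-normal
sets are vertical half-spaces precisely when the Lie algebra is semigenerated,
in the following sense.

\begin{defn}[\cite{LM}]
Let $G$ be a Carnot group with stratified Lie algebra
$\g=V_1\oplus\dots\oplus V_s$. A \emph{horizontal half-space} is a closed
half-space $W$ of $V_1$ with $0$ on its boundary. It is \emph{semigenerating}
if $[G,G]$ lies in the closure of the semigroup generated by $\exp(W)$. The
algebra $\g$ is \emph{semigenerated} if all its horizontal half-spaces are
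semigenerating.
\end{defn}

The purpose of this paper is to give a simple proof of the main result of
Le~Donne and Moisala \cite[Theorem~1.2]{LM}.

\begin{thm}[Le~Donne--Moisala]\label{thm:step3}
A stratified Lie algebra of step at most $3$ fails to be semigenerated if and
only if some Engel-type algebra is a quotient of it.
\end{thm}

\begin{defn}[\cite{LM}]\label{def:engel}
For $n\ge1$, the \emph{Engel-type algebra} $\En^n$ is the stratified Lie
algebra whose three layers have bases $\{X,Y_1,\dots,Y_n\}$,
$\{T_1,\dots,T_n\}$ and $\{Z\}$, with
\[
[Y_i,X]=T_i,\qquad [Y_i,T_i]=Z,\qquad i=1,\dots,n,
\]
all other brackets of basis vectors being zero, up to antisymmetry.
\end{defn}

The proof in \cite{LM} first passes to a non-semigenerated quotient with
one-dimensional center. It then identifies this quotient by induction on the
rank, which requires the automorphisms of $\En^n$, the classification of its
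stratified subalgebras, and a characterization of $\En^n$ in terms of those
subalgebras. Our proof has none of these steps. We start from a
non-semigenerating half-space $W=H+\R_+X$ and take a linear functional
$\varphi$ that is positive on the tangent wedge of the semigroup, except on
the edge of the wedge, where it vanishes. The quadratic form
$Y\mapsto\varphi([Y,[Y,X]])$ on $H$ is then nonzero and positive semidefinite.
If its rank is $n$, we write down an ideal with quotient $\En^n$.

The argument also settles the case of higher step, which is raised as a
possibility in the introduction of \cite{LM} and, to our knowledge, has
remained open.

\begin{thm}\label{thm:any}
Theorem~\ref{thm:step3} holds for stratified Lie algebras of arbitrary step.
\end{thm}

In particular, semigeneration depends only on the first three layers. We also
recover, under a weaker hypothesis, the sufficient condition $(\Diamond)$ of
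\cite[Theorem~1.5]{LM}; see Corollary~\ref{cor:diamond}.

Our preliminary tools are known, and we reprove them. Wedges and edges belong
to the Lie theory of semigroups \cite{HN}, and were applied to the present
problem in \cite{BL2,LM}. Parts (2) and (3) of Lemma~\ref{lem:step3} are
special cases of lemmata in \cite[Sections~2 and~4]{LM}. Producing new
directions by conjugation and convexity, as in that lemma, is a standard
technique of control theory, and so is the one-sidedness of $[Y,[Y,X]]$; see
\cite{Agrachev,BP} and the references there. Proposition~\ref{prop:easy} recasts
the monotonicity argument of \cite[Section~5]{LM}. What we add is the use of a
supporting functional to construct the quotient, and the extension to arbitrary
step.

The paper is organized as follows. Section~\ref{sec:prelim} contains the facts
that we need about the wedge. In Section~\ref{sec:engel} we give a criterion
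for having an Engel-type quotient and we prove Theorem~\ref{thm:step3}.
Section~\ref{sec:any}, which is not needed for that proof, is devoted to
Theorem~\ref{thm:any}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\g=V_1\oplus\dots\oplus V_s$ is the Lie algebra of a Carnot group
$G$, and $V_j=\{0\}$ for $j>s$. We fix a scalar product on $\g$ for which the
layers are orthogonal, and we set $\R_+\coloneqq[0,\infty)$. For subspaces
$A,B\subseteq\g$, we write $[A,B]$ for the span of the brackets. A
\emph{Carnot quotient} of $\g$ is a quotient by a graded ideal.

Let $W=H+\R_+X$ be a horizontal half-space, where $V_1=H\oplus\R X$. The closure
$S$ of the semigroup generated by $\exp(W)$ is again a semigroup. Its
\emph{wedge} and its \emph{edge} are
\[
\w\coloneqq\{A\in\g:\exp(\R_+A)\subseteq S\}
\qquad\text{and}\qquad
\e\coloneqq\w\cap(-\w).
\]
Since $[G,G]=\exp([\g,\g])$, the half-space $W$ is semigenerating whenever
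$[\g,\g]\subseteq\e$.

\begin{lemma}\label{lem:wedge}
In any step, the following properties hold.
\begin{enumerate}
\item The set $\w$ is a closed convex cone containing $W$. Hence $\e$ is a
vector space containing $H$.
\item We have $e^{\ad_Y}\w\subseteq\w$ for all $Y\in\e$, and $\e$ is a
subalgebra.
\item There is a linear functional $\varphi$ on $\g$ that vanishes on $\e$ and
satisfies $\varphi(A)\ge\dist(A,\e)$ for all $A\in\w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $\w$ is a closed cone containing $W$. It is stable under sums
because $\exp(A+B)=\lim_{k}(\exp(A/k)\exp(B/k))^k$.

(2) The first claim follows from
$\exp(te^{\ad_Y}A)=\exp(Y)\exp(tA)\exp(-Y)$. Consequently $e^{t\ad_Y}$
preserves $\e$ for all $t\in\R$, and differentiating at $t=0$ gives
$[Y,\e]\subseteq\e$.

(3) We have $\w=\e+C$, where $C\coloneqq\w\cap\e^\perp$ is a closed convex cone
that contains no line. Thus the convex hull of the unit vectors of $C$ is
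compact and does not contain $0$, so some linear functional on $\e^\perp$ is at
least $1$ on it. Extend this functional by zero on $\e$.
\end{proof}

\begin{lemma}\label{lem:step3}
Assume that $\g$ has step at most $3$. Then:
\begin{enumerate}
\item $\ad_Y^2X\in\w$ for all $Y\in\e$;
\item if $Y\in\e$ and $\ad_Y^2X\in\e$, then $[Y,X]\in\e$;
\item $[V_1,\e\cap V_2]\subseteq\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\in\e$. As $\ad_Y^3=0$, Lemma~\ref{lem:wedge} gives
\[
X+t[Y,X]+\tfrac{t^2}{2}\ad_Y^2X=e^{t\ad_Y}X\in\w\qquad\text{for all }t\in\R.
\]
Dividing by $t^2$ and letting $t\to\infty$, we get (1). If $\ad_Y^2X\in\e$, we
may subtract the last term and find $X+t[Y,X]\in\w$. Dividing by $|t|$ and
letting $t\to\pm\infty$, we get (2). Finally, let $T\in\e\cap V_2$. Then
$[H,T]\subseteq\e$ because $\e$ is a subalgebra, and $[T,X]\in\e$ by (2) because
$\ad_T^2X=0$. This proves (3).
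\end{proof}

\section{Engel-type algebras}\label{sec:engel}

\subsection{Engel-type quotients}

We begin with the easy implication.

\begin{prop}\label{prop:easy}
If $\En^n$ is a quotient of a stratified Lie algebra $\g$, then $\g$ is not
semigenerated.
\end{prop}

\begin{proof}
Let $\pi\colon\g\to\En^n$ be a surjective homomorphism. It induces a surjective
homomorphism between the graded algebras associated with the lower central
series. A stratified algebra is isomorphic to its associated graded algebra, so
we may assume that $\pi$ maps each layer onto the corresponding layer.

Let $P\coloneqq\spann{1,x_1,\dots,x_n,|x|^2}$, a translation-invariant space of
polynomials on $\R^n$. Consider the Lie group $\R^n\ltimes P$ with product
\[
(a,p)(b,q)=\bigl(a+b,\;p+q(\cdot+a)\bigr).
\]
Its Lie bracket and its exponential map are
\[
[(a,p),(b,q)]=(0,\partial_aq-\partial_bp),\qquad
\exp(a,p)=\Bigl(a,\int_0^1p(\cdot+ta)\,dt\Bigr).
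\]
Hence its Lie algebra is $\En^n$, with $Y_i=(e_i,0)$, $X=(0,|x|^2/2)$,
$T_i=(0,x_i)$ and $Z=(0,1)$. The set
$\Sigma\coloneqq\{(a,p):p\ge0\text{ on }\R^n\}$ is a closed semigroup. It
contains $\exp(W_0)$, where $W_0\coloneqq\spann{Y_1,\dots,Y_n}+\R_+X$, and it
does not contain $\exp(-Z)$.

Let $\Pi\colon G\to\R^n\ltimes P$ be the homomorphism with differential $\pi$.
Then $W\coloneqq V_1\cap\pi^{-1}(W_0)$ is a horizontal half-space, and
$\Pi^{-1}(\Sigma)$ is a closed semigroup containing $\exp(W)$. This semigroup
does not contain $[G,G]$, because $-Z\in\pi([\g,\g])$.
\end{proof}

The next lemma is pure linear algebra. It is the source of all the Engel-type
quotients in this paper.

\begin{lemma}\label{lem:quotient}
Let $\g$ be a stratified Lie algebra with $V_1=\R X\oplus U\oplus K$, where
$X\neq0$ and $n\coloneqq\dim U\ge1$. Set $H\coloneqq U\oplus K$ and
$E\coloneqq[H,H]+[K,X]$. Suppose that a linear functional $\psi$ on $V_3$
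vanishes on $[V_1,E]$ and satisfies
\[
\psi(\ad_Y^2X)>0\qquad\text{for all }Y\in U\setminus\{0\}.
\]
Then $\En^n$ is a Carnot quotient of $\g$.
\end{lemma}

\begin{proof}
We have $[V_1,K]\subseteq E$ and $[V_1,E]\subseteq\Ker\psi$. Since $V_1$
generates $\g$, the graded subspace
\[
\mathfrak i\coloneqq K\oplus E\oplus\Ker\psi\oplus V_4\oplus\dots\oplus V_s
\]
is an ideal. From now on we compute in $\g/\mathfrak i$. There $[U,U]=\{0\}$, and
the layers are $\R X\oplus U$, $[U,X]$ and $\R Z$, where $\psi(Z)=1$.

Define a bilinear form $B$ on $U$ by $[Y,[Y',X]]=B(Y,Y')Z$. It is symmetric
because $\ad_Y$ and $\ad_{Y'}$ commute, and it is positive definite by
assumption. Take a $B$-orthonormal basis $Y_1,\dots,Y_n$ of $U$ and set
$T_i\coloneqq[Y_i,X]$. Then $[Y_i,T_j]=\delta_{ij}Z$. In particular the $T_j$ are
linearly independent, so they form a basis of the second layer.

Finally, write $[X,T_j]=c_jZ$ and replace $X$ with $X-\sum_ic_iY_i$. This leaves
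each $T_j$ unchanged and gives $[X,T_j]=0$. The remaining brackets have degree at
least $4$ and so they vanish. Thus $\{X,Y_i,T_i,Z\}_{i=1}^n$ is a basis as in
Definition~\ref{def:engel}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:step3}}

By Proposition~\ref{prop:easy}, only one implication is left. Let $\g$ have step
at most $3$, and let $W=H+\R_+X$ be a horizontal half-space that is not
semigenerating. Set
\begin{equation}\label{eq:KE}
K\coloneqq\{Y\in H:[Y,X]\in\e\},\qquad E\coloneqq[H,H]+[K,X],
\end{equation}
and let $U$ be a complement of $K$ in $H$. Since $\e$ is a subalgebra containing
$H$, we have $E\subseteq\e\cap V_2$. Hence $[V_1,E]\subseteq\e$ by
Lemma~\ref{lem:step3}.(3).

If $K=H$, then $V_2=E$ and $V_3=[V_1,E]$ both lie in $\e$, and $W$ is
semigenerating, contrary to our assumption. So $U\ne\{0\}$.

Let $\varphi$ be the functional of Lemma~\ref{lem:wedge}.(3). It vanishes on
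$[V_1,E]$. For $Y\in U\setminus\{0\}$ we have $[Y,X]\notin\e$, so parts (1) and
(2) of Lemma~\ref{lem:step3} give $\ad_Y^2X\in\w\setminus\e$, and therefore
$\varphi(\ad_Y^2X)>0$. By Lemma~\ref{lem:quotient} with $\psi=\varphi|_{V_3}$, the
algebra $\En^{\dim U}$ is a Carnot quotient of $\g$. \qed

\section{Algebras of arbitrary step}\label{sec:any}

In this section there is no restriction on the step, and we keep the notation
of Section~\ref{sec:prelim}. The previous proof used the step to deal with the
case $V_2\subseteq\e$ and, through Lemma~\ref{lem:step3}, to find the functional
$\psi$. The next two lemmata take over these two tasks.

\subsection{Two lemmata}

\begin{lemma}\label{lem:V2}
If $V_2\subseteq\e$ and $W$ is not semigenerating, then $\En^1$ is a Carnot
quotient of $\g$.
\end{lemma}

\begin{proof}
Let $\mathfrak a\subseteq\e$ be the subalgebra generated by $H$ and $V_2$.
Suppose that $V_3=[H,V_2]$. Then the derivation $\ad_X$ maps both $H$ and $V_2$
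into $\mathfrak a$, so it preserves $\mathfrak a$. Hence $\mathfrak a+\R X$ is a
subalgebra containing $V_1$, that is, it equals $\g$. It follows that
$[\g,\g]\subseteq\mathfrak a\subseteq\e$, a contradiction.

Therefore some nonzero linear functional $\psi$ on $V_3$ vanishes on $[H,V_2]$.
By the Jacobi identity it also vanishes on $[X,[H,H]]$. Since
\[
V_3=[H,V_2]+[X,[H,H]]+[X,[X,H]],
\]
the functional $\ell(Y)\coloneqq\psi(\ad_X^2Y)$ on $H$ is not zero. Choose
$X'\in H$ with $\ell(X')=1$. We apply Lemma~\ref{lem:quotient} with $X'$, $\R X$
and $\Ker\ell$ in the roles of $X$, $U$ and $K$. The corresponding space $E$ is
contained in $[H,H]+[X,\Ker\ell]$, so $\psi$ vanishes on $[V_1,E]$. Moreover,
$\psi(\ad_{tX}^2X')=t^2>0$ for $t\ne0$.
\end{proof}

The second lemma is modeled on the strong maximum principle of Bony \cite{Bony}
for operators of the form $T+\frac12\sum_iY_i^2$. We prove it directly, by
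averaging over a random walk.

\begin{lemma}\label{lem:walk}
Let $Y_1,\dots,Y_m\in H$ and $T\in\e\cap V_2$. If
\begin{equation}\label{eq:heat}
[T,X]+\frac12\sum_{i=1}^m\ad_{Y_i}^2X\in\e,
\end{equation}
then $[Y_j,X]\in\e$ for every $j$.
\end{lemma}

\begin{proof}
The operator $L\coloneqq\ad_T+\frac12\sum_i\ad_{Y_i}^2$ preserves the subalgebra
$\e$, and $LX\in\e$. Hence $e^LX\in X+\e$. For $N\ge1$ and independent uniform
signs $\varepsilon_1,\dots,\varepsilon_m$, consider the random operator
\[
Q\coloneqq e^{\ad_T/N}\,e^{\varepsilon_1\ad_{Y_1}/\sqrt N}\cdots
e^{\varepsilon_m\ad_{Y_m}/\sqrt N}.
\]
It maps $\w$ into itself by Lemma~\ref{lem:wedge}.(2), and its expectation is
$\Ex Q=I+L/N+O(N^{-2})$. Let $A_N\coloneqq Q_N\cdots Q_1X\in\w$, where
$Q_1,\dots,Q_N$ are independent copies of $Q$. With $\varphi$ as in
Lemma~\ref{lem:wedge}.(3), we obtain, as $N\to\infty$,
\begin{equation}\label{eq:mean}
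\Ex\varphi(A_N)=\varphi\bigl((\Ex Q)^NX\bigr)\longrightarrow
\varphi(e^LX)=\varphi(X).
\end{equation}

The component of $A_N$ in $V_2$ is $\sum_i\xi_i[Y_i,X]$, where the $\xi_i$ are
independent and each is $N^{-1/2}$ times a sum of $N$ independent signs. We have
$\Ex\xi_j^2=1$ and $\Ex\xi_j^4\le3$, so $\Ex|\xi_j|\ge1/\sqrt3$ by H\"older's
inequality. The dilations of $\g$ preserve $W$, hence also $\e$, so $\e$ is a
graded subspace. As the layers are orthogonal,
\[
\varphi(A_N)\ge\dist(A_N,\e)\ge\dist\Bigl(\sum_i\xi_i[Y_i,X],\e\Bigr).
\]
The function $\dist(\cdot,\e)$ is a seminorm and the $\xi_i$ have mean zero.
Thus Jensen's inequality, applied conditionally on $\xi_j$, gives
$\Ex\varphi(A_N)\ge\Ex|\xi_j|\,\dist([Y_j,X],\e)$. By \eqref{eq:mean},
\[
\dist([Y_j,X],\e)\le\sqrt3\,\varphi(X).
\]
For every $r>0$, the vectors $rY_1,\dots,rY_m$ and $r^2T$ also satisfy
\eqref{eq:heat}. Therefore $r\dist([Y_j,X],\e)\le\sqrt3\,\varphi(X)$ for all
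$r>0$, which forces $[Y_j,X]\in\e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:any}}

Proposition~\ref{prop:easy} holds in every step. For the converse, let $W$ be a
horizontal half-space that is not semigenerating. Define $K$ and
$E\subseteq\e\cap V_2$ by \eqref{eq:KE}, and write $H=U\oplus K$. If $K=H$, then
$V_2=E\subseteq\e$ and Lemma~\ref{lem:V2} applies. So assume that $U\ne\{0\}$.

Let $D\subseteq V_3$ be the convex hull of the compact set
$\{\ad_Y^2X:Y\in U,\ |Y|=1\}$. We claim that $D$ does not meet
$[V_1,E]=[H,E]+[X,E]$. Otherwise there are unit vectors $Y_i\in U$, numbers
$c_i>0$ and a vector $T\in E$ such that
\[
[T,X]+\sum_ic_i\ad_{Y_i}^2X\in[H,E]\subseteq\e.
\]
Lemma~\ref{lem:walk}, applied to the vectors $\sqrt{2c_i}\,Y_i$, then gives
$Y_i\in K$, which is absurd.

Since $D$ is compact and convex, the claim provides a linear functional $\psi$
on $V_3$ that vanishes on $[V_1,E]$ and is positive on $D$. By
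Lemma~\ref{lem:quotient}, the algebra $\En^{\dim U}$ is a Carnot quotient of
$\g$. \qed

\medskip

The hypothesis of the next statement is the first of the two requirements in
the definition of type $(\Diamond)$ in \cite{LM}. The second one is therefore
not needed for semigeneration.

\begin{cor}\label{cor:diamond}
Let $\g$ be a stratified Lie algebra. Suppose that, whenever a subalgebra $\h$
meets $V_1$ in a hyperplane, some basis $X_1,\dots,X_m$ of $V_1$ satisfies
$\ad_{X_i}^2X_j\in\h$ for all $i,j$. Then $\g$ is semigenerated.
\end{cor}

\begin{proof}
If not, the previous proof gives a layer-preserving surjective homomorphism
$\pi\colon\g\to\En^n$. Apply the hypothesis to
$\h\coloneqq\pi^{-1}(\spann{Y_1,\dots,Y_n})$. Then $\pi(\ad_{X_i}^2X_j)$ lies both
in the first and in the third layer of $\En^n$, so it is zero. The vectors
$\pi(X_j)$ span the first layer, hence $\ad_{\pi(X_i)}^2X=0$ for all $i$. But
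for $A=aX+\sum_kb_kY_k$ we have $\ad_A^2X=(\sum_kb_k^2)Z$. So all the $\pi(X_i)$
lie in $\R X$, and they cannot span the first layer.
\end{proof}

\end{document}
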